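# Normalized solutions of every mass for nonlinear Schrödinger equations: periodic potentials and arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mass-supercritical, Sobolev-subcritical nonlinear Schrödinger equation with an arbitrary bounded periodic potential on $\mathbb R^N$, $N\le4$, has a positive solution of every prescribed mass. We also prove that on every bounded domain, and for every confining potential, there are infinitely many solutions of every prescribed mass, in all dimensions and for all Sobolev-subcritical exponents. The second result answers a question posed by Soave. Both proofs use a universal bound for the mass of a solution in terms of its Morse index, which replaces blow-up analysis.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open and nonempty, let $V\in L^\infty_{\rm loc}(\Omega)$ be bounded below, and let $2<p<2^*=2N/(N-2)_+$. Put $H=-\Delta+V$ and $\mathcal H=\{u\in H^1_0(\Omega):\int|V|u^2<\infty\}$. Given $\mu>0$, a *solution of mass $\mu$* is a real weak solution $(\lambda,u)\in\mathbb R\times\mathcal H$ of

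$$Hu+\lambda u=|u|^{p-2}u \tag{1}$$

with $\int u^2=\mu$. We write

$$T(u)=\int|\nabla u|^2+Vu^2,\qquad M(u)=\int u^2,\qquad P(u)=\int|u|^p,\qquad E=\frac T2-\frac Pp,$$

$$q=\frac p{p-2},\qquad \alpha=N-\frac4{p-2}.$$

Thus $\frac12-\frac1p=\frac1{2q}$ and $(q-1)p=2q$. The mass-supercritical range is $p>2+4/N$, and there $0<\alpha<\min(2,N)$. The *Morse index* $m(u)$ is the supremum of the dimensions of subspaces of $\mathcal H$ on which

$$Q(\varphi)=T(\varphi)+\lambda M(\varphi)-(p-1)\int|u|^{p-2}\varphi^2 \tag{2}$$

is negative definite.

### Previous results

**Periodic potentials.** In the supercritical range, He, Ikoma and Ji [HIJ] proved existence on $\mathbb R^N$ for continuous periodic $V$ and *small* mass, for a class of nonlinearities containing the powers. They reach all masses only when $N\le4$ and the nonlinearity is cut off outside a bounded set. The analogous theorem on periodic graphs [DJS] also requires small mass. Other constructions are perturbative, such as bifurcation from a band edge [IW], or assume nondegeneracy, such as the gluing in [AW].

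**Bounded domains.** Soave [S] asks whether (1), with $V=0$, has a solution for every bounded domain, every mass and every $2<p<2^*$. He calls this "arguably, the most elementary unresolved question, at least in its formulation".

For $p<2+4/N$ the answer is classical. For $p\ge2+4/N$, general domains had been treated only for small masses [NTV, PV, SZ, GW]. All masses were known for special geometries: boxes [PV], balls [S], annuli in a range of cases (see [S]), and compact metric graphs [GW]. Pierotti and Verzini [PV] showed by blow-up analysis that on regular domains large mass forces large Morse index.

### New results

**Theorem A.** *Let $\Omega=\mathbb R^N$ and $2+4/N<p<2^*$. Let $V\in L^\infty$ be $\mathbb Z^N$-periodic and put $\sigma_0=\inf\sigma(H)$. If $N\le4$, then for every $\mu>0$ equation (1) has a positive solution of mass $\mu$ with $\lambda>-\sigma_0$ and*

$$C^{-1}\mu^{1-2/\alpha}\le E(u)-\tfrac12\sigma_0\mu\le C\mu^{1-2/\alpha},\qquad C=C(N,p,V).$$

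*If $N\ge5$, the same holds for all $\mu$ outside a compact subinterval of $(0,\infty)$. It holds for all $\mu>0$ if (1) has no positive solution with $\lambda=-\sigma_0$, and also if $\|V\|_\infty\le\varepsilon_0(N,p)$.*

**Theorem B.** *Let $N\ge1$ and $2<p<2^*$, and suppose that $\mathcal H\subset L^2(\Omega)$ is compact. Then for every $\mu>0$ equation (1) has a sequence of solutions $u_k$ of mass $\mu$ with $E(u_k)\to+\infty$.*

Theorem B covers every bounded open set, with no boundary regularity, and every locally bounded $V$ on $\mathbb R^N$ tending to $+\infty$. Its solutions may change sign.

**Theorem C.** *Let $2+4/N<p<2^*$ and suppose $T\ge0$ on $\mathcal H$. Every solution of (1) with $\lambda>0$ satisfies*

$$M(u)\le C(N,p)\,m(u)\,\lambda^{-\alpha/2}.$$

The constant depends on neither $\Omega$ nor $V$.

We treat only the power nonlinearity. For general periodic $V$ and $N\ge5$, a compact range of masses remains open.

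### Ideas and credit

For Theorem A we treat $\lambda$ as a variable, in the spirit of [HT, DDGS]. The difficulty is that Palais–Smale sequences can split into distant bumps. We show that such sequences are never a genuine mountain pass. Moving mass between the bumps leads downhill to either piece, and the two pieces can be joined below the critical level by placing them on top of each other. A separating-set argument in the style of Ghoussoub and Preiss [GP] then selects a compact Palais–Smale sequence.

For Theorem B we use symmetric min-max classes as in [BV, PV, CGJT]. We estimate their levels by nonlinear approximation, in the spirit of [BS, DHM], instead of by projection onto eigenfunctions. This removes the restriction on the mass.

Theorem C uses the test functions $u\eta$, familiar from [BL, F], and a stopping-time argument.

## 2. Proof of Theorem C

We may assume $m=m(u)<\infty$. Extend $u$ by zero. For $\eta\in C^1_c(\mathbb R^N)$, testing (1) with $u\eta^2$ gives

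$$T(u\eta)+\lambda M(u\eta)=\int|u|^p\eta^2+\int u^2|\nabla\eta|^2. \tag{3}$$

Hence $Q(u\eta)=\int u^2|\nabla\eta|^2-(p-2)\int|u|^p\eta^2$.

Fix $\zeta\in C_c^\infty((-1,2)^N)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]^N$. For a cube $D=x_D+r[0,1)^N$, let $\eta_D(x)=\zeta((x-x_D)/r)^q$. Call $D$ *bad* if $Q(u\eta_D)<0$, and *good* otherwise. A grid of cubes splits into $3^N$ classes, in each of which the $\eta_D$ have disjoint supports. So **every grid contains at most $3^Nm$ bad cubes.**

Let $D$ be a good cube of side $r$. Since $|\nabla\eta_D|^2\le Cr^{-2}\eta_D^{4/p}$, Hölder's inequality gives

$$(p-2)\int|u|^p\eta_D^2\le\int u^2|\nabla\eta_D|^2\le Cr^{N/q-2}\Big(\int|u|^p\eta_D^2\Big)^{2/p}. \tag{4}$$

Thus $\int_D|u|^p\le Cr^{N-2q}$, and by Hölder again,

$$\int_Du^2\le Cr^\alpha. \tag{5}$$

Also, (3), the first inequality in (4), and $T\ge0$ give $\lambda\int_Du^2\le Cr^{-2}\int_{3D}u^2$. Summing, the good cubes of a grid of side $r$ carry mass at most $C_1M(u)/(\lambda r^2)$. Choose $r^2=2C_1/\lambda$. Then the bad cubes carry mass at least $M(u)/2$.

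Subdivide these bad cubes dyadically, stopping whenever a good cube is reached. At most $6^Nm$ cubes stop in generation $j$, because their parents are bad. The points that never stop form a null set, because the bad cubes of generation $j$ have total volume at most $3^Nm(2^{-j}r)^N$. By (5),

$$\tfrac12M(u)\le Cm\sum_{j\ge1}(2^{-j}r)^\alpha\le Cm\lambda^{-\alpha/2}.\qquad\blacksquare$$

## 3. Periodic potentials: sequences that split

In Sections 3–5 we work in the setting of Theorem A, with any $N\ge1$. We subtract a constant from $V$ so that $\sigma_0=0$, and we redefine $P(w)=\int w_+^p$.

Let $\psi>0$ be the first periodic eigenfunction of $H$, with $\max\psi=1$. It is of class $C^{1,\beta}$ for $\beta<1$ and satisfies $H\psi=0$. The ground state representation, also used in [HIJ, §2], reads

$$H(\psi v)=-\psi^{-1}\operatorname{div}(\psi^2\nabla v),\qquad T(\psi v)=\int\psi^2|\nabla v|^2. \tag{6}$$

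Hence $A_\lambda=T+\lambda M$ is the square of an equivalent norm on $H^1$, locally uniformly in $\lambda>0$.

On the open set $Z=\{(\lambda,w)\in\mathbb R\times H^1:\lambda>0,\ w_+\ne0\}$ define

$$J(\lambda,w)=\frac1{2q}\,\frac{A_\lambda(w)^q}{P(w)^{q-1}},\qquad L(\lambda,w)=J(\lambda,w)-\frac{\lambda\mu}2 .$$

Both are $C^2$, and both are invariant under lattice translations of $w$ and under $w\mapsto tw$ for $t>0$. Each ray contains exactly one *Nehari point*, meaning a point with $A_\lambda(w)=P(w)$. At Nehari points,

$$J=\frac{P(w)}{2q},\qquad \partial_wL=(H+\lambda)w-w_+^{p-1},\qquad \partial_\lambda L=\frac{M(w)-\mu}2. \tag{7}$$

A nonzero solution of $(H+\lambda)w=w_+^{p-1}$ is positive, by testing with $w_-$ and using the strong maximum principle. So a Nehari critical point of $L$ is a positive solution of mass $\mu$, and $E=L$ there.

Let $I\subset(0,\infty)$ be compact, and let $\mathcal N(I,c)$ be the set of Nehari points with $\lambda\in I$ and $J\le c$. This set is bounded, and $P$ is bounded away from zero on it by Sobolev's inequality. Therefore:

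**(U)** For some $\rho>0$, the $\rho$-neighbourhood of $\mathcal N(I,c)$ lies in $Z$, and $L$ and $dL$ are bounded and uniformly continuous on it.

Call a sequence $z_n=(\lambda_n,u_n)\in Z$ *almost stationary* if $(u_n)$ is bounded in $H^1$ and

$$\lambda_n\to\lambda>0,\qquad P(u_n)\to\ell>0,\qquad (H+\lambda)u_n-(u_n)_+^{p-1}\to0\ \text{ in }H^{-1}.$$

Then $A_{\lambda_n}(u_n)\to\ell$ and $J(z_n)\to\ell/(2q)$. The property is preserved by lattice translations and by perturbations tending to zero in norm.

We use Lions' vanishing lemma: a bounded sequence in $H^1$ that does not tend to zero in $L^p$ has, after lattice translations, a subsequence with a nonzero weak limit. For an almost stationary sequence, such a limit $u$ is a positive solution of (1).

We say that an almost stationary sequence *splits off $u$* if $u_n\rightharpoonup u\ne0$ and the convergence is not strong. In that case put

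$$r_n=u_n-u,\qquad a=P(u)=A_\lambda(u),\qquad a'=\ell-a .$$

Then $A_{\lambda_n}(r_n)\to a'>0$, and $P(r_n)\to a'$ by the Brezis–Lieb lemma. For $x,y\ge0$, not both zero, Hölder's inequality gives

$$\Theta(x,y):=\frac1{2q}\frac{(ax^2+a'y^2)^q}{(ax^p+a'y^p)^{q-1}}\le\frac\ell{2q},\quad\text{with equality if and only if }x=y. \tag{8}$$

**Lemma 1.** *Suppose $(z_n)$ splits off $u$. Put $w_n(s)=(1+s)u+(1-s)r_n$ and $g_n(s)=J(\lambda_n,w_n(s))$. Then $g_n$ converges in $C^2[-1,1]$ to $g(s)=\Theta(1+s,1-s)$. The function $g$ has its unique maximum at $0$, and $g''(0)<0$.*

*Proof.* By weak convergence, the quadratic polynomials $A_{\lambda_n}(w_n(s))$ converge to $a(1+s)^2+a'(1-s)^2$. By Brezis–Lieb, $P(w_n(s))\to a(1+s)^p+a'(1-s)^p$ for each $s$. The second derivatives of $P(w_n(s))$ are

$$p(p-1)\int w_n(s)_+^{p-2}(u-r_n)^2.$$

They are uniformly bounded and uniformly Hölder continuous with exponent $\min(1,p-2)$. By Arzelà–Ascoli, the convergence holds in $C^2$. Finally, use (8) and compute $g''(0)=-4(p-2)aa'/\ell$. ∎

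The next lemma is the key step.

**Lemma 2.** *Suppose $(z_n)$ splits off $u$, and let $b=\lim L(z_n)$. On $\{L<b\}$, let $\sim$ be the equivalence relation generated by lattice translations and by paths in $\{L<b\}$. Then $L(\lambda,u)<b$, and:*

1. *$\operatorname{dist}(z_n,\{L<b\})\to0$.*
2. *If $L(z_n)<b$ for all $n$, then $z_n\sim(\lambda,u)$ for some $n$.*

*Proof.* We have $L(\lambda,u)=b-a'/(2q)$. For fixed $s\neq0$, Lemma 1 gives $L(\lambda_n,w_n(s))<b$ for large $n$, while $\|w_n(s)-u_n\|\le C|s|$. This proves part 1.

For part 2, choose $\delta>0$ with $g''<0$ on $[-\delta,\delta]$. For large $n$, the function $g_n$ is concave on $[-\delta,\delta]$ and smaller than $g_n(0)$ outside this interval. According to the sign of $g_n'(0)$, we therefore have $g_n\le g_n(0)$ on all of $[0,1]$ or on all of $[-1,0]$. Hence

$$z_n\sim(\lambda_n,u)\quad\text{or}\quad z_n\sim(\lambda_n,r_n).$$

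Clearly $(\lambda_n,u)\sim(\lambda,u)$ for large $n$. It remains to prove $(\lambda_n,r_n)\sim(\lambda_n,u)$ along a subsequence.

Note that $L(\lambda_n,r_n)\to b-a/(2q)$. Shrinking the negative part of $r_n$ to zero leaves $P$ unchanged and does not increase $A_{\lambda_n}$. By Lions' lemma, along a subsequence, suitable lattice translates $v_n$ of $(r_n)_+$ converge almost everywhere to some $v\ge0$ with $v\ne0$. Thus $(\lambda_n,r_n)\sim(\lambda_n,v_n)$.

Join $u$ to $v_n$ by

$$h_n(t)=\big((1-t)u^2+tv_n^2\big)^{1/2}=\big|\sqrt{1-t}\,u+i\sqrt t\,v_n\big|,\qquad 0\le t\le1.$$

This path is continuous in $H^1$, because the modulus is continuous on $H^1(\mathbb R^N;\mathbb C)$. The inequality $|\nabla|f||\le|\nabla f|$ gives

$$A_{\lambda_n}(h_n(t))\le(1-t)a+ta'+o(1),$$

uniformly in $t$. Suppose $t_n\to t$. Apply Fatou's lemma to the nonnegative functions $h_n(t_n)^p-(1-t_n)^{p/2}u^p-t_n^{p/2}v_n^p$. It gives

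$$\liminf P(h_n(t_n))\ge(1-t)^{p/2}a+t^{p/2}a'+G(t),$$

where

$$G(t)=\int\Big[\big((1-t)u^2+tv^2\big)^{p/2}-(1-t)^{p/2}u^p-t^{p/2}v^p\Big]\ge0 .$$

Since $u>0$, $v\neq0$ and $p>2$, we have $G(1/2)>0$. Consequently

$$\limsup J(\lambda_n,h_n(t_n))<\frac\ell{2q}.$$

For $t\ne1/2$ the strict inequality comes from (8), and for $t=1/2$ it comes from $G(1/2)>0$.

Take $t_n$ to maximize $J(\lambda_n,h_n(\cdot))$ and pass to a convergent subsequence. For large $n$ the whole path then lies in $\{L<b\}$. ∎

**Lemma 3.** *Fix $\lambda>0$ and $c\in\mathbb R$. On each component $\mathcal C$ of $\{w:J(\lambda,w)<c\}$, the function $J(\lambda,\cdot)$ attains its infimum at a positive solution of (1) with Morse index at most one.*

*Proof.* Let $d=\inf_{\mathcal C}J(\lambda,\cdot)<c$, and take a minimizing sequence of Nehari points $w_n\in\mathcal C$. By (U), balls of a fixed radius about $w_n$ lie in $\mathcal C$ for large $n$. Moreover $\partial_wJ(\lambda,w_n)\to0$. Otherwise, by (U), a short step of fixed length along the negative gradient would take $J$ below $d$.

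So $(\lambda,w_n)$ is almost stationary. Along a subsequence, $u_n=w_n(\cdot+y_n)\rightharpoonup u\ne0$ with $y_n\in\mathbb Z^N$, and $J(\lambda,u)=P(u)/(2q)\le d$.

The function $u_n$ can be joined to $u$ by a path on which $J\le d+o(1)$. This is clear if the convergence is strong, and follows from Lemma 1 otherwise. Hence $u(\cdot-y_n)\in\mathcal C$ for large $n$, and it is a minimizer.

In particular, $u$ is a local minimizer of $A_\lambda/P^{2/p}$. If $\int u^{p-1}\varphi=0$, then

$$\frac{A_\lambda(u+t\varphi)}{P(u+t\varphi)^{2/p}}=\frac{A_\lambda(u)+t^2Q(\varphi)}{P(u)^{2/p}}+o(t^2).$$

So $Q\ge0$ on a hyperplane, and $m(u)\le1$. ∎

## 4. An intermediate value theorem for the mass

**Proposition 4.** *Let $0<\lambda_0<\lambda_1$. Let $b$ be the infimum of $\max_\gamma L$ over all paths $\gamma$ in $Z$ from $\{\lambda=\lambda_0\}$ to $\{\lambda=\lambda_1\}$, and let $\bar b>b$. Suppose that every positive solution $(\lambda,u)$ with $m(u)\le1$ and $L(\lambda,u)<\bar b$ satisfies*

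$$M(u)\ge2^q\mu\ \text{ if }\lambda=\lambda_0,\qquad M(u)\le2^{-q}\mu\ \text{ if }\lambda=\lambda_1 .$$

*Then there is a positive solution of mass $\mu$ with $E(u)=b$ and $\lambda\in[\lambda_0/2,2\lambda_1]$.*

*Proof.* Note that $b\ge-\lambda_0\mu/2$ is finite. Let $\mathcal U$ be the union of the components of $\{L<b\}$ that meet $\{\lambda\le\lambda_0\}$. Let $\mathcal U'$ be the union of the other components. These sets are open, disjoint and invariant under lattice translations. By the definition of $b$, every point of $\{L<b\}$ with $\lambda\ge\lambda_1$ belongs to $\mathcal U'$. Put

$$\mathcal N=\mathcal N\big([\lambda_0/2,2\lambda_1],\ \bar b+\lambda_1\mu\big).$$

**Step 1. For every small $\varepsilon>0$ there is a path in $\mathcal N\cap\{L<b+\varepsilon\}$ from $\mathcal U$ to $\mathcal U'$.**

Let $\varepsilon<\min(\bar b-b,\lambda_0\mu/4)$. Take a path from $\{\lambda=\lambda_0\}$ to $\{\lambda=\lambda_1\}$ with $L<b+\varepsilon$. Passing to a subpath, assume $\lambda\in[\lambda_0,\lambda_1]$ along it. By Lemma 3 we can prolong it at both ends, at fixed $\lambda$ and within $\{L<b+\varepsilon\}$, to positive solutions $(\lambda_i,u^i)$ of index at most one, $i=0,1$.

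Now vary $\lambda$ with $u^i$ fixed. We have

$$\partial_\lambda L(\lambda,u^i)=\frac12\Big(\frac{A_\lambda(u^i)}{A_{\lambda_i}(u^i)}\Big)^{q-1}M(u^i)-\frac\mu2 .$$

Since $T\ge0$, the ratio lies between $1$ and $\lambda/\lambda_i$. By hypothesis, the derivative is at least $\mu/2$ on $[\lambda_0/2,\lambda_0]$ for $i=0$, and at most $-\mu/4$ on $[\lambda_1,2\lambda_1]$ for $i=1$.

Prolong the path to $(\lambda_0/2,u^0)$ and to $(2\lambda_1,u^1)$. Along each new piece $L$ decreases by more than $\varepsilon$, so the endpoints lie in $\mathcal U$ and $\mathcal U'$ respectively. Finally, rescale every point of the path to a Nehari point.

**Step 2. A Palais–Smale sequence near a separating set.** Let

$$F=\{z\in\mathbb R\times H^1:\operatorname{dist}(z,\mathcal U)=\operatorname{dist}(z,\mathcal U')\}.$$

This set is translation invariant and disjoint from $\{L<b\}$. It meets every path from $\mathcal U$ to $\mathcal U'$.

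For small $\delta>0$, take the path of Step 1 with $\varepsilon=\delta^2$. Let $K$ be the set of its points at distance at most $\delta$ from $F$. We claim that some $z$ within $2\delta$ of $K$ satisfies

$$|L(z)-b|\le2\delta^2,\qquad \|dL(z)\|<8\delta .$$

Otherwise the quantitative deformation lemma [W, Lemma 2.3] applies; by (U), the region involved lies in $Z$. It gives a deformation along which $L$ does not increase, which moves points by at most $\delta$, and which sends $K$ into $\{L\le b-\delta^2\}$.

The deformed path still runs from $\mathcal U$ to $\mathcal U'$. But it misses $F$: points of $K$ are sent into $\{L<b\}$, and all other points started more than $\delta$ away from $F$. This contradiction proves the claim.

Letting $\delta\to0$ and using (U), we obtain $z_n=(\lambda_n',u_n)\in\mathcal N$ with

$$L(z_n)\to b,\qquad dL(z_n)\to0,\qquad \operatorname{dist}(z_n,F)\to0 .$$

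**Step 3. Compactness.** After translating and passing to a subsequence, $(z_n)$ is almost stationary by (7), with $\lambda_n'\to\lambda$ and $u_n\rightharpoonup u\ne0$. Suppose that it splits off $u$.

By Lemma 2(1), $\operatorname{dist}(z_n,\mathcal U\cup\mathcal U')\to0$. Since $\operatorname{dist}(z_n,F)\to0$, the distances from $z_n$ to $\mathcal U$ and to $\mathcal U'$ both tend to zero. Choose $z_n'\in\mathcal U$ and $z_n''\in\mathcal U'$ at distance $o(1)$ from $z_n$.

Both sequences split off the same $u$, at the same level $b$. Each of $\mathcal U$ and $\mathcal U'$ is a union of $\sim$-classes. So Lemma 2(2) puts $(\lambda,u)$ in both, which is impossible.

Hence $u_n\to u$ strongly, and $(\lambda,u)$ is a Nehari critical point of $L$ at level $b$. ∎

## 5. Proof of Theorem A

Let $\theta=q-N/2=1-\alpha/2\in(0,1)$, and fix a nonzero $\phi\in C_c^\infty$ with $\phi\ge0$. By (6), scaling and Sobolev's inequality,

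$$J(\lambda,w)\ge c\lambda^\theta\ \text{ on }Z,\qquad J\big(\lambda,\psi\,\phi(\sqrt\lambda\,\cdot)\big)\le C\lambda^\theta .$$

The constants depend only on $N$, $p$ and a positive lower bound for $\psi$. Subtract $\lambda\mu/2$ and maximize in $\lambda$. For all small $\lambda_0$ and large $\lambda_1$, the level in Proposition 4 then satisfies

$$c'\mu^{1-2/\alpha}\le b\le C'\mu^{1-2/\alpha}.$$

Put $\bar b=2C'\mu^{1-2/\alpha}$. By Theorem C, the hypothesis at $\lambda_1$ holds for all large $\lambda_1$. If the hypothesis at $\lambda_0$ holds for arbitrarily small $\lambda_0$, the conclusion of Theorem A follows for this $\mu$.

Otherwise there are positive solutions $u_n$ with frequencies tending to $0$, with $M(u_n)<2^q\mu$, and with

$$T(u_n)\le P(u_n)\le2q\bar b+o(1).$$

They are bounded in $H^1$. By (6) and the Gagliardo–Nirenberg inequality,

$$P(u_n)\le C_\mu T(u_n)^{N(p-2)/4}\le C_\mu P(u_n)^{N(p-2)/4}. \tag{9}$$

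The exponent exceeds $1$, so $P(u_n)$ is bounded away from zero. Lions' lemma yields a *threshold state*: a positive $u\in H^1$ with

$$Hu=u^{p-1},\qquad M(u)\le2^q\mu,\qquad T(u)=P(u)\le4qC'\mu^{1-2/\alpha}. \tag{10}$$

It remains to exclude (10) in the cases claimed.

### The case $N\le4$

Nonexistence follows from the Liouville lemma of [HIJ]. Here is a short direct proof.

Let $\chi_i$ be a periodic solution of $\operatorname{div}(\psi^2(e_i+\nabla\chi_i))=0$. It is $C^2$ by Schauder theory. Put $\Phi(x)=x+\chi(x)$ and $\eta_R=\eta(\Phi/R)$, where $\eta\in C_c^\infty$ is nonnegative and equals $1$ near $0$. Then

$$\operatorname{div}(\psi^2\nabla\eta_R)=R^{-2}\psi^2\sum_{i,j}(\partial_{ij}\eta)(\Phi/R)\,\nabla\Phi_i\cdot\nabla\Phi_j .$$

For large $R$ this is $O(R^{-2})$ and is supported in $\{R/C\le|x|\le CR\}$. Testing (10) with $\psi\eta_R$ and using (6), we get

$$\int u^{p-1}\psi\eta_R\le CR^{N/2-2}\|u\|_{L^2(|x|\ge R/C)}\longrightarrow0 .$$

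So $u=0$, a contradiction.

### The case $N\ge5$

If (1) has no positive solution with $\lambda=0$, there is nothing more to prove. For the other assertions, suppose that $u_n$ satisfies (10) for potentials $V_n$ and masses $\mu_n$, in one of these situations:

- (a) $V_n=V$ and $\mu_n\to0$;
- (b) $V_n=V$ and $\mu_n\to\infty$;
- (c) $\|V_n\|_\infty\to0$, with $\mu_n$ arbitrary.

In case (c), elliptic estimates give $\psi_n\to1$ uniformly. So $C'$ is independent of $n$ in all three cases. Put $R_n=\mu_n^{1/\alpha}$ and

$$v_n(x)=R_n^{2/(p-2)}(u_n/\psi_n)(x_n+R_nx),\qquad \omega_n(x)=\psi_n(x_n+R_nx).$$

By (6) and (10), $(v_n)$ is bounded in $H^1$ and

$$-\operatorname{div}(\omega_n^2\nabla v_n)=\omega_n^pv_n^{p-1}.$$

As in (9), $\|v_n\|_p$ is bounded away from zero. We can therefore choose $x_n$ so that, along a subsequence, $v_n\rightharpoonup v\ne0$.

In cases (a) and (c), a subsequence of $\omega_n$ converges locally uniformly to a positive constant, and we pass to the limit directly.

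In case (b) we may take $x_n\in\mathbb Z^N$, since rounding translates $v_n$ by $O(1/R_n)$. The right-hand sides converge weakly in $L^{p/(p-1)}_{\rm loc}$, hence strongly in $H^{-1}_{\rm loc}$, to $v^{p-1}$ times the mean of $\psi^p$. Periodic homogenization [JKO] then lets us pass to the limit, with $\omega_n^2$ replaced by the homogenized matrix.

In every case $-\operatorname{div}(\mathsf A\nabla v)=\kappa v^{p-1}$, where $\mathsf A$ is constant, symmetric and positive definite, and $\kappa>0$. After a linear change of variables, we have a nonzero nonnegative $H^1$ solution of $-\Delta v=v^{p-1}$ with $p<2^*$. This contradicts Pohozaev's identity. ∎

## 6. Proof of Theorem B

Adding a constant to $V$, assume $V\ge1$. Then $T^{1/2}$ is a Hilbert norm on $\mathcal H$. Let $S_\mu=\{u\in\mathcal H:M(u)=\mu\}$. The embeddings of $\mathcal H$ into $L^2$ and $L^p$ are compact. Hence bounded Palais–Smale sequences on $S_\mu$ have convergent subsequences, for each functional used below.

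### 6.1. A nonlinear approximation lemma

The following lemma controls the nonlinear term by imposing about $R^\alpha$ odd conditions. By comparison, there are subspaces of dimension about $R^N$ on which $T\le R^2M$. The proof of Theorem B exploits the inequality $\alpha<N$.

**Lemma 5.** *Let $2+4/N<p<2^*$ and $R\ge1$, and put*

$$K_R=\{u\in H^1(\mathbb R^N):M(u)\le\mu,\ \|\nabla u\|_2\le R\}.$$

*There are an integer $1\le n\le C(N,p,\mu)R^\alpha$ and an odd continuous map $\Psi:K_R\to\mathbb R^n$ such that $\Psi(u)=0$ implies $P(u)\le R^2$.*

*Proof.* For $j\ge0$, let $\mathcal D_j$ be nested grids of cubes of side $2^{-j}/R$. Let $\Pi_j$ replace a function by its averages on the cubes of $\mathcal D_j$. For $u\in K_R$, put $d_0=\Pi_0u$ and $d_j=\Pi_ju-\Pi_{j-1}u$. Then $u=\sum d_j$ in $L^2$, and Poincaré's inequality gives

$$\|d_j\|_2^2\le C_04^{-j},\qquad C_0=C_0(N,\mu).$$

Since $p<2^*$, we can fix $\beta$ with $(N-2)(p-2)/2<\beta<2$. Define thresholds $t_j>0$ by $t_j^{p-2}=\kappa R^22^{\beta j}$.

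If $|d_j|\le t_j$ everywhere for all $j$, then $\|d_j\|_p^p\le C_0\kappa R^22^{-(2-\beta)j}$. Summing the norms gives $P(u)\le R^2$, once $\kappa=\kappa(N,p,\mu)$ is fixed small enough.

For any $u\in K_R$, Chebyshev's inequality bounds the number of pairs $(j,D)$, with $D\in\mathcal D_j$ and $|d_j|>t_j$ on $D$, by

$$\sum_jC_04^{-j}t_j^{-2}(2^jR)^N=CR^\alpha\sum_j2^{j(N-2-2\beta/(p-2))}\le C''R^\alpha .$$

Let $n=\lceil C''R^\alpha\rceil$. Enumerate the cubes of all the grids as $D_1,D_2,\dots$. If $D_i\in\mathcal D_j$ and $\xi$ is the value of $d_j$ on $D_i$, set

$$a_i(u)=\operatorname{sgn}(\xi)\min\{1,(|\xi|-t_j)_+\}.$$

Define

$$\Psi(u)=\Big(\sum_{i\ge1}2^{-il}a_i(u)\Big)_{l=1}^n .$$

The series converge uniformly, so $\Psi$ is odd and continuous. At most $n$ of the $a_i(u)$ are nonzero. By the Vandermonde determinant, $\Psi(u)=0$ forces them all to vanish. Then $|d_j|\le t_j$ for all $j$, and $P(u)\le R^2$. ∎

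### 6.2. The case $p>2+4/N$

For $\rho\in[\frac12,1]$ let $E_\rho=T/2-\rho P/p$. These functionals are even, $T$ is coercive, $P\ge0$, and their first two derivatives are Hölder continuous on bounded sets. So the following theorem applies to them.

> **[BCJS, Theorem 1.12].** Let $\gamma_0,\gamma_1:\mathbb S^n\to S_\mu$ be odd and continuous, and let $\Gamma$ be the set of homotopies between them through odd maps into $S_\mu$. Suppose $\Gamma\neq\emptyset$ and, for all $\rho$,
> $$c_\rho:=\inf_{\gamma\in\Gamma}\max E_\rho\circ\gamma>\max_{i=0,1}\max E_\rho\circ\gamma_i .$$
> Then for almost every $\rho$, $E_\rho|_{S_\mu}$ has a bounded Palais–Smale sequence at level $c_\rho$ with approximate Morse index at most $n+2$.

The only consequence of the index statement that we need is that a strong limit of this sequence has Morse index at most $n+2$ as a critical point on $S_\mu$; see [CGJT, Remark 2.6].

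Take $R$ large, and let $n$ and $\Psi$ be as in Lemma 5. Fix a ball $B$ with $\overline B\subset\Omega$, and take its centre as the origin. Let $Y\subset C_c^\infty(B)$ be spanned by $n+1$ disjointly supported translates of a bump, rescaled to width comparable to $n^{-1/N}$. On the sphere $Y\cap S_\mu\cong\mathbb S^n$,

$$T\le Cn^{2/N}\le CR^{2\alpha/N}<R^2/q$$

for large $R$, because $\alpha<N$.

Let $\gamma_0$ be the inclusion of this sphere. Then $T<R^2$ and $E_\rho<R^2/(2q)$ on $\gamma_0$. Let $\gamma_1(u)=s^{N/2}u(s\,\cdot)$, with $s$ so large that $T>R^2$ and $E_{1/2}<0$ on $\gamma_1$. This is possible because $p>2+4/N$. The dilations show that $\Gamma\ne\emptyset$.

Given $\gamma\in\Gamma$, consider the subset of $\mathbb R^{n+1}$

$$O=\{|x|\le1\}\cup\big\{1\le|x|\le2:\ T\big(\gamma(|x|-1,x/|x|)\big)<R^2\big\}.$$

It is a bounded, open, symmetric neighbourhood of $0$. Its boundary lies in $\{1<|x|<2\}$, and $T\circ\gamma=R^2$ there. Thus $\Psi\circ\gamma$ defines an odd continuous map $\partial O\to\mathbb R^n$, which has a zero by the Borsuk–Ulam theorem. At that zero, $T=R^2$ and $P\le R^2$. Hence

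$$\frac{R^2}{2q}\le c_\rho\le c_{1/2}<\infty .$$

By the quoted theorem and compactness, for almost every $\rho$ there is $u_\rho\in S_\mu$ with

$$Hu_\rho+\lambda_\rho u_\rho=\rho|u_\rho|^{p-2}u_\rho,\qquad E_\rho(u_\rho)=c_\rho,$$

and with constrained Morse index at most $n+2$. The function $\rho^{1/(p-2)}u_\rho$ solves (1), has Morse index at most $n+3$, and has mass at least $2^{-2/(p-2)}\mu$. By Theorem C, $\lambda_\rho$ is bounded above independently of $\rho$. The identity

$$\frac1{2q}T(u_\rho)=c_\rho+\frac{\lambda_\rho\mu}p$$

then bounds $u_\rho$ in $\mathcal H$.

Letting $\rho\to1$ gives a bounded Palais–Smale sequence for $E|_{S_\mu}$. A subsequence converges to a solution of mass $\mu$ with $E\ge R^2/(2q)$. Since $R$ is arbitrarily large, this case is proved.

### 6.3. The case $p\le2+4/N$

Only $p=2+4/N$ is new, but the argument covers the whole range. Here $P\le C_\mu(1+T)$ on $S_\mu$, and $q-N/2\ge1$. Fix $1<s<p/2$ and put

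$$G_\varepsilon=E+\varepsilon T^s,\qquad 0<\varepsilon\le1 .$$

On $S_\mu/\{\pm1\}$, this functional is $C^2$ and coercive, satisfies the Palais–Smale condition, and has Fredholm Hessians at critical points.

We use the homological min-max theorem [LS; G, Chapter 10]: for such a functional, the min-max level of a nonzero homology class of degree $k$ contains a critical point whose Morse index plus nullity is at least $k$.

A subspace $Y\subset\mathcal H$ of dimension $k+1$ gives a copy of $\mathbb{RP}^k$ in $S_\mu/\{\pm1\}$ with nonzero mod $2$ homology class. Put $b_k=\max_{Y\cap S_\mu}G_1$. For each $\varepsilon$ we obtain a critical point $u=u_{k,\varepsilon}$, with multiplier $\lambda$, such that $G_\varepsilon(u)\le b_k$ and the Hessian is nonpositive on a $k$-dimensional space $Y_0$. Since $T^s$ is convex, the form $Q$ defined by (2) is also nonpositive on $Y_0$.

Testing the Euler–Lagrange equation with $u$ gives

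$$P=T+2s\varepsilon T^s+\lambda\mu,\qquad G_\varepsilon=\frac T{2q}+\Big(1-\frac{2s}p\Big)\varepsilon T^s-\frac{\lambda\mu}p .$$

Suppose $G_\varepsilon(u)\le c$, where $c\ge1$. These identities imply

$$\lambda\ge-pc/\mu,\qquad T(u)+P(u)\le C(c+\lambda_+\mu), \tag{11}$$

with $C$ independent of $c$, $k$ and $\varepsilon$.

By the Lieb–Thirring inequality, for $W\ge0$ and $\nu>0$ the operator $-\Delta-W$ on $\mathbb R^N$ has at most $C\nu^{N/2-q}\int W^q$ eigenvalues in $(-\infty,-\nu]$. Take $W=(p-1)|u|^{p-2}$, so that $\int W^q=CP(u)$. We draw two conclusions.

**(i)** *There is $k_0$, independent of $c$ and $\varepsilon$, such that $k>k_0$ and $G_\varepsilon(u)\le c$ imply $|\lambda|+T(u)+P(u)\le C(c)$.*

Indeed, if $\lambda\ge c$, then $Q\le0$ on $Y_0$ and (11) give

$$k\le C\lambda^{-1}P(u)\le C(1+\mu)=:k_0 .$$

So $k>k_0$ forces $\lambda<c$, and (11) gives the bound.

**(ii)** *Under the same assumptions, $k\le k_1(c)$, with $k_1(c)$ independent of $\varepsilon$.*

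Let $j(c)$ be the number of eigenvalues of $H$ below $2(1+pc/\mu)$. For $\varphi\in Y_0$ orthogonal to the corresponding eigenfunctions, (11) gives $\frac12T(\varphi)+\lambda M(\varphi)\ge M(\varphi)$. Hence

$$\tfrac12T(\varphi)+M(\varphi)-\int W\varphi^2\le Q(\varphi)\le0 .$$

The Lieb–Thirring bound now gives $k-j(c)\le CP(u)\le C(c)$.

Given $c\geq1$, fix $k>\max(k_0,k_1(c))$. By (ii), $c<G_\varepsilon(u_{k,\varepsilon})\le b_k$ for all $\varepsilon$. By (i), applied with $b_k$ in place of $c$, the $u_{k,\varepsilon}$ are bounded in $\mathcal H$. As $\varepsilon\to0$ they form a bounded Palais–Smale sequence for $E|_{S_\mu}$. A subsequence converges to a solution of mass $\mu$ with $E\ge c$. This completes the proof of Theorem B. ∎

## References

- [AW] N. Ackermann, T. Weth, *Unstable normalized standing waves for the space periodic NLS*, Anal. PDE 12 (2019).
- [BCJS] J. Borthwick, X. Chang, L. Jeanjean, N. Soave, *Bounded Palais–Smale sequences with Morse type information for some constrained functionals*, Trans. Amer. Math. Soc. 377 (2024); arXiv:2210.12626.
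- [BL] A. Bahri, P.-L. Lions, *Solutions of superlinear elliptic equations and their Morse indices*, Comm. Pure Appl. Math. 45 (1992).
- [BS] M. Birman, M. Solomyak, *Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$*, Mat. Sb. 73 (1967).
- [BV] T. Bartsch, S. de Valeriola, *Normalized solutions of nonlinear Schrödinger equations*, Arch. Math. 100 (2013).
- [CGJT] P. Carrillo, D. Galant, L. Jeanjean, C. Troestler, *Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities*, arXiv:2403.10959.
- [DDGS] C. De Coster, S. Dovetta, D. Galant, E. Serra, *An action approach to nodal and least energy normalized solutions for nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré C.
- [DHM] R. DeVore, R. Howard, C. Micchelli, *Optimal nonlinear approximation*, Manuscripta Math. 63 (1989).
- [DJS] S. Dovetta, L. Jeanjean, E. Serra, *Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs*, arXiv:2404.15841.
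- [F] A. Farina, *On the classification of solutions of the Lane–Emden equation on unbounded domains of $\mathbb R^N$*, J. Math. Pures Appl. 87 (2007).
- [G] N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory*, Cambridge University Press, 1993.
- [GP] N. Ghoussoub, D. Preiss, *A general mountain pass principle for locating and classifying critical points*, Ann. Inst. H. Poincaré C 6 (1989).
- [GW] D. Galant, T. Weth, *Normalized solutions of Nehari–Pankov type to mass-supercritical indefinite variational problems*, arXiv:2601.10941.
- [HIJ] Z. He, N. Ikoma, C. Ji, *Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials*, arXiv:2609.02147.
- [HT] J. Hirata, K. Tanaka, *Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches*, Adv. Nonlinear Stud. 19 (2019).
- [IW] B. Ilan, M. Weinstein, *Band-edge solitons, nonlinear Schrödinger/Gross–Pitaevskii equations, and effective media*, Multiscale Model. Simul. 8 (2010).
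- [JKO] V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
- [LS] A. Lazer, S. Solimini, *Nontrivial solutions of operator equations and Morse indices of critical points of min-max type*, Nonlinear Anal. 12 (1988).
- [NTV] B. Noris, H. Tavares, G. Verzini, *Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains*, Anal. PDE 7 (2014).
- [PV] D. Pierotti, G. Verzini, *Normalized bound states for the nonlinear Schrödinger equation in bounded domains*, Calc. Var. Partial Differential Equations 56 (2017).
- [S] N. Soave, *Normalized solutions to the NLS equation in the ball for any prescribed mass*, arXiv:2609.15141.
- [SZ] L. Song, W. Zou, *Exact number of positive solutions and existence of sign-changing solutions with prescribed mass for NLS on bounded domains*, arXiv:2603.16730.
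- [W] M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
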